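\documentclass{article}

\usepackage{amsthm, amsmath, amssymb, fullpage, enumerate}

\title{Improved Approximation\\ for Capacitated $k$-Center with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pint}{\mathbb{Z}_{\ge 0}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\cost}{cost}
\newcommand{\fullsup}{\textsc{Capacitated} $k$-\textsc{supplier with Outliers}}
\newcommand{\fullcen}{\textsc{Capacitated} $k$-\textsc{center with Outliers}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

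\begin{abstract}
In the $k$-center problem one opens $k$ facilities in a metric space so as to minimize the largest distance from a client to its facility. Two standard extensions bound the number of clients a facility may serve, and require only $p$ clients to be served. For their combination, Cygan and Kociumaka~[STACS'14] gave a $25$-approximation, with ratios $23$ and $13$ for uniform hard and uniform soft capacities.

We give a $15$-approximation for arbitrary hard capacities and a $13$-approximation for arbitrary soft capacities. The algorithm prices facilities by dual ascent and selects the clients to serve by a local ratio argument. For uniform hard and uniform soft capacities we obtain ratios $9$ and $7$. The rounding for uniform hard capacities also gives a $5$-approximation when there are no outliers. This improves the ratio $6$ of Khuller and Sussmann and matches the integrality gap of the standard LP on connected graphs.
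\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ points of a finite metric space such that the largest distance from a point to its nearest chosen point is as small as possible. It has a $2$-approximation~\cite{Gonzalez,HS}, and a smaller ratio would imply $\mathrm{P}=\mathrm{NP}$~\cite{HN}.

In the capacitated version a facility at $u$ serves at most $L(u)$ clients. Capacities are \emph{hard} if each location can be opened once, \emph{soft} if it can be opened repeatedly, and \emph{uniform} if $L$ is constant. Khuller and Sussmann~\cite{KS} gave ratios $6$ and $5$ for uniform hard and uniform soft capacities. For arbitrary hard capacities, the first constant ratio is due to Cygan, Hajiaghayi and Khuller~\cite{CHK}, who also excluded ratios below $3$ unless $\mathrm{P}=\mathrm{NP}$. An, Bhaskara and Svensson~\cite{ABS} reduced the ratio to $9$.

Another extension, introduced by Charikar et al.~\cite{CKMN}, lets the algorithm leave some clients, the \emph{outliers}, unserved. Cygan and Kociumaka~\cite{CK} were the first to handle capacities and outliers together. Like them, we use the supplier formulation.

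\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\fullsup\\
\textbf{Input:} Clients $\C$ and facilities $\F$ in a metric space with distance $d$, capacities $L:\F\to\pint$, and integers $k,p\ge 0$.\\
\textbf{Find:} A set $F$ of $k$ facilities (a multiset if capacities are soft), a set $C$ of $p$ clients, and a map $\phi:C\to F$ sending at most $L(u)$ clients to each $u\in F$.\\
\textbf{Minimize:} $\max_{v\in C}d(v,\phi(v))$.
\end{minipage}}
\medskip

To our knowledge the ratios of~\cite{CK} have not been improved. Ding et al.~\cite{DHHL} extended them to instances with a lower bound on cluster sizes, and the recent overview in~\cite{Dabas} still lists $25$ and $23$, as well as the ratio $6$ of~\cite{KS}.

\subsection{Our results and organization of the paper}

\begin{theorem}\label{thm:main}
\fullsup\ has a deterministic polynomial-time $15$-approximation for hard capacities and a $13$-approximation for soft capacities. For uniform capacities the ratios are $9$ (hard) and $7$ (soft).
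\end{theorem}

The center problem is the special case $\C=\F$.

\begin{corollary}
The same ratios hold for \fullcen.
\end{corollary}

\begin{center}
\begin{tabular}{lcccc}
capacities & hard & soft & uniform hard & uniform soft\\ \hline
previous~\cite{CK} & 25 & 25 & 23 & 13\\
this paper & 15 & 13 & 9 & 7
\end{tabular}
\end{center}

One of the tools also improves the classical problem.

\begin{theorem}\label{thm:five}
The $k$-center problem with uniform hard capacities and no outliers has a $5$-approximation.
\end{theorem}

The algorithm of~\cite{CK} builds a tree on a sparse set of facilities, chosen so that some optimal solution opens a facility near each of them. Sparsity makes the edges of that tree as long as $10$. We build trees with edges of length essentially $6$. Their vertices need not be near the facilities of any optimal solution, because each of them is paid for by the clients it serves.

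After the usual thresholding (Section~\ref{sec:graphic}), we compute weights by a dual ascent in the style of Jain and Vazirani~\cite{JV}. To respect hard capacities, it is driven by marginal values of a flow function, as in Wolsey's analysis of submodular cover~\cite{Wolsey} (Section~\ref{sec:weights}). The main step, in Section~\ref{sec:clustering}, selects a fractional solution that serves at least $p$ clients and splits into connected parts with integer budgets. Its analysis is a local ratio argument~\cite{BE} over the clusters formed during the ascent. Section~\ref{sec:rounding} rounds these parts with the tree algorithm of~\cite{ABS}, after a repair step needed for hard capacities. Section~\ref{sec:wrap} assembles the algorithm. Appendix~\ref{app:uniform} treats uniform capacities and proves Theorem~\ref{thm:five}.

\subsection{Related facility location work}

Smaller ratios for constrained $k$-center problems with outliers are known if the running time may be exponential in $k$ and the number of outliers~\cite{GJ}. For capacitated facility location with outliers, where distances are summed, Dabas~\cite{Dabas} recently gave a constant ratio. Friggstad and Wu~\cite{FW} gave ratio $3+\varepsilon$ for equal opening costs. Both use local search.

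\section{Preliminaries}

A solution is a \emph{distance-$R$ solution} if its objective value is at most $R$. A \emph{fractional assignment} gives a nonnegative amount to each client--facility pair, with total at most $1$ per client. The total at a facility is its \emph{load}, and the sum of the loads is the \emph{size}.

Suppose a fractional assignment of size at least $p$ uses at most $k$ facilities, respects their capacities, and uses only pairs at distance at most $R$. Then flow integrality yields a distance-$R$ solution: we drop surplus clients and open idle facilities to meet the exact counts. We assume $k\le|\F|$ for hard capacities and, without loss of generality, $k\le |\C|$ for soft ones.

Let $G=(\C,\F,E)$ be a bipartite graph, and let $N(T)$ be the set of clients adjacent to $T\sub\F$. For a vector $a$ we write $a(T)=\sum_{u\in T}a_u$, and $a\one_T$ for $a$ with its entries outside $T$ set to zero. For $X\sub\C$ and $a\in[0,\infty]^\F$, let $f_X(a)$ be the largest size of a fractional assignment of $X$ along edges of $G$ with loads at most $a$. Put $f=f_\C$. By the max-flow min-cut theorem,
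\begin{equation}\label{eq:cut}
f_X(a)=\min_{T\sub\F}\big(|N(T)\cap X|+a(\F\sm T)\big).
\end{equation}

\begin{fact}\label{fct:flow}
Let $a\le a'$, $e\ge0$ and $X\sub Y$. Then
\begin{enumerate}[(i)]
\item $f_X(a'+e)-f_X(a')\le f_X(a+e)-f_X(a)$,
\item $f_X(a')-f_X(a)\le f_Y(a')-f_Y(a)$.
\end{enumerate}
\end{fact}
Part (i) is the standard diminishing returns property of maximum flows. For (ii), let $T$ and $T'$ attain the minimum in~\eqref{eq:cut} for $f_Y(a')$ and $f_X(a)$. Bound $f_X(a')$ using $T\cup T'$ and $f_Y(a)$ using $T\cap T'$, and compare term by term.

Fix capacities $c$ and let $r(T)=f(c\one_T)$. A vector $x\ge0$ is \emph{feasible} if $x(T)\le r(T)$ for all $T$. Equivalently, $x\le c$ and $x$ is the load vector of an assignment along edges of $G$. A set $T$ is \emph{saturated} if $x(T)=r(T)$. Given an order of the facilities, the \emph{greedy vector} of $U$ gives each $u\in U$ the value $r(U'+u)-r(U')$, where $U'$ is the set of its predecessors in $U$. We use the following standard facts about polymatroids~\cite{Edmonds}.

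\begin{fact}\label{fct:poly}
The greedy vector of $U$ is feasible and saturates every prefix of $U$. If weights $\tau_u$ are nondecreasing along the order, it minimizes $\sum_{u\in U}\tau_ux_u$ among feasible vectors saturating $U$. For a feasible $x$, a union of saturated sets is saturated, and replacing $x$ on a saturated set by the greedy vector of that set preserves feasibility.
\end{fact}

Note also that $f_X$ and $r$ are additive over sets of facilities with no common client.

\section{Reduction to graphic instances}\label{sec:graphic}

We use thresholding as in~\cite{CK}. For each client--facility distance $R$, join a client and a facility by an edge if they are at distance at most $R$. For $R=OPT$ the resulting bipartite graph $G$ has a distance-$1$ solution in its shortest-path metric. By the triangle inequality, a distance-$\gamma$ solution in $G$ has value at most $\gamma R$ in the original instance.

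It therefore suffices to find a distance-$\gamma$ solution in $G$ whenever a distance-$1$ solution exists. We then return the best solution found over all $R$. From now on $d$ is the distance in $G$. Two facilities are \emph{adjacent} if they share a client, and \emph{close} if they are at distance at most $4$. \emph{Components} of a set of facilities are taken with respect to closeness.

\section{Finding weights}\label{sec:weights}

Put $b_u=L(u)$ for hard capacities and $b_u=\infty$ for soft capacities. Let $g_X(S)=f_X(b\one_S)$ and $g=g_\C$. The gain from adding one facility $u$ to a set $S$ is
\[
\rho(u,S)=f(b\one_S+L\one_{\{u\}})-g(S)\quad\text{for }u\notin S,\qquad \rho(u,S)=0\quad\text{for }u\in S.
\]
By Fact~\ref{fct:flow}(i), it does not increase as $S$ grows.

Start at time $\tau_0=0$ with $S=\emptyset$, and let every facility $u$ earn money at rate $\rho(u,S)$. Whenever a facility with a positive rate has earned $1$, add it to $S$. Ties are handled one facility at a time, recomputing the rates. Stop when all rates are zero.

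Let $u_1,\dots,u_m$ be the facilities added, at times $0<\tau_1\le\dots\le\tau_m$, and let $S_i=\{u_1,\dots,u_i\}$. Greedy vectors refer to this order unless stated otherwise. The \emph{weight} of $u=u_i$ is $\tau_u=\tau_i$. Each time is obtained from the earlier ones by an integer linear combination and one division by an integer at most $|\C|$, so the process takes polynomial time. By construction, every facility $u$ satisfies
\begin{equation}\label{eq:earn}
\sum_{h=0}^{m-1}(\tau_{h+1}-\tau_h)\,\rho(u,S_h)\le1,\qquad\text{with equality if }u\in S_m.
\end{equation}

For $u=u_i$ put $\ell_u=g(S_i)-g(S_{i-1})$. The rate of $u$ never exceeds $L(u)$, so $1/\tau_u\le L(u)$. For hard capacities the rate is at least $\ell_u$ until $u$ is added, so $\ell_u\le1/\tau_u$. For $u\in S_m$ define
\[
c_u=1/\tau_u\ \text{ for hard capacities},\qquad c_u=\infty\ \text{ for soft capacities}.
\]
Feasibility and saturation now refer to these capacities, and $\cost(x)=\sum_u\tau_ux_u$.

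The \emph{cluster} $K_i$ is the component of $S_i$ containing $u_i$. Its \emph{children} are the components of $K_i\sm\{u_i\}$, each of which is an earlier cluster. Since $\ell$ is the greedy vector for the capacities $b$ and $\ell\le c\le b$, we have $r(S_h)=g(S_h)$ for all $h$. Hence the greedy vector of a cluster $K$ is $\ell\one_K$.

Fix a distance-$1$ solution $(C,F,\phi)$. Let $F_K$ consist of the facilities of $F$ within distance $2$ of $K$, and let $k_K=|F_K|$, counted with multiplicity. For different components of the same $S_i$ the sets $F_K$ are disjoint, since a common element would make the components close.

\begin{lemma}\label{lem:bound}
There is a vector $\Delta$ on $S_m$ with $0\le\Delta\le\ell$ and $\Delta(S_m)=p$ such that $\cost(\Delta\one_K)\le k_K$ for every cluster $K$.
\end{lemma}
\begin{proof}
We first show that if $X$ is the set of clients served by $F'\sub F$, then for every $S$
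\begin{equation}\label{eq:key}
|X|-g_X(S)\le\sum_{u\in F'}\rho(u,S).
\end{equation}
For hard capacities $|X|=g_X(S\cup F')$. By Fact~\ref{fct:flow}(i), the left side is at most $\sum_{u\in F'}(g_X(S+u)-g_X(S))$, and Fact~\ref{fct:flow}(ii) bounds each term by $\rho(u,S)$. For soft capacities the left side is $|X\sm N(S)|$. Each copy of $u$ serves at most $\min\{L(u),|N(u)\sm N(S)|\}=\rho(u,S)$ of these clients.

Put $\Delta_{u_i}=g_C(S_i)-g_C(S_{i-1})$. Fact~\ref{fct:flow}(ii) gives $\Delta\le\ell$. All rates vanish for $S_m$, so~\eqref{eq:key} gives $\Delta(S_m)=g_C(S_m)=p$.

Let $K=K_i$, and let $X$ be the set of clients served by $F_K$. It contains $C\cap N(K)$ and is disjoint from $N(S_i\sm K)$. By additivity, $\Delta(K\cap S_h)=g_X(S_h)$ for $h\le i$. Therefore $\Delta(K\sm S_h)\le|X|-g_X(S_h)$, and by~\eqref{eq:key} and~\eqref{eq:earn}
\[
\cost(\Delta\one_K)=\sum_{h=0}^{i-1}(\tau_{h+1}-\tau_h)\,\Delta(K\sm S_h)
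\le\sum_{u\in F_K}\sum_{h=0}^{i-1}(\tau_{h+1}-\tau_h)\,\rho(u,S_h)\le k_K.\qedhere
\]
\end{proof}

\section{Clustering}\label{sec:clustering}

The vector $\Delta$ is large and cheap, but it is unknown and may be scattered. We compute a vector of at least the same size whose support splits into connected parts with integer budgets.

\begin{definition}
A \emph{$j$-plan} for a cluster $K$ consists of the following.
\begin{itemize}
\item A feasible vector $x$ supported on $K$, and a set $U\sub K$ on which $x$ is the greedy vector of $U$.
\item A family of \emph{pieces}, consisting of the components of $U$ and any number of empty pieces. Each piece $P$ has a budget $j_P\in\pint$, and the budgets sum to $j$.
\item Payments $y_{Pu}\ge0$ for $u\in K\sm U$, with $\sum_Py_{Pu}=\tau_ux_u$. A nonempty piece pays only for facilities close to one of its members. An empty piece pays for at most one facility.
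\end{itemize}
The \emph{slack} $j_P-\cost(x\one_P)-\sum_uy_{Pu}$ of every piece must be nonnegative. The plan is \emph{simple} if every piece pays for at most one facility.
\end{definition}

The slacks sum to $j-\cost(x)$. For $\theta\ge0$ let
\[
\Phi_\theta(x)=\sum_u(1-\theta\tau_u)x_u .
\]

\begin{lemma}\label{lem:complete}
Let $K=K_i$ and $\theta=1/\tau_i$. In polynomial time, any $j$-plan for $K$ can be turned into a simple $j$-plan with $\cost(x)=j$ or $U=K$, without decreasing $\Phi_\theta(x)$.
\end{lemma}
\begin{proof}
Repeatedly perform the first applicable move below.

\emph{Move 1: the largest saturated subset $U'$ of $K$ is larger than $U$.} Replace $U$ by $U'$, and replace $x$ on $U'$ by the greedy vector. Each old nonempty piece passes its budget, and its payments to facilities outside $U'$, to the component of $U'$ containing it. An empty piece that paid for a facility of $U'$ passes its budget to the component of that facility and disappears.

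Every piece that paid for a facility of $U'\sm U$ is thereby merged into the component of that facility. So the budget of each new component covered its cost and payments before $x$ was changed. By additivity each component is saturated, so the change keeps its total load and does not increase its cost (Fact~\ref{fct:poly}). Thus we still have a plan, and $\Phi_\theta$ has not decreased.

\emph{Move 2: a piece pays for two facilities $u,u'$, say with $\tau_u\le\tau_{u'}$.} Shift its payment continuously from $u'$ to $u$, changing $x_u$ and $x_{u'}$ accordingly. Stop when the payment for $u'$ vanishes or a set containing $u$ becomes saturated. The cost is unchanged and the size does not decrease.

\emph{Move 3: $U\ne K$ and a piece $P$ has positive slack.} Let $u$ be the facility for which $P$ pays. If there is none, choose $u\in K\sm U$, close to $P$ if $P$ is nonempty. This is possible because $K$ is connected and $P$ is a component of $U$. Increase $y_{Pu}$ and $x_u$ until the slack vanishes or a set containing $u$ becomes saturated. Since $1-\theta\tau_u\ge0$, the value $\Phi_\theta$ does not decrease.

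When no move applies, the plan has the required form. Move 1 occurs at most $|K|$ times. Every other move either enables Move 1 or eliminates a payment or a slack. Moves 2 and 3 create no slack, and they create a payment only for a piece that has none. So there are polynomially many moves.

Saturated sets and step lengths can be computed by maximum flows and linear programming. A move only adds current values and values of $r$, and multiplies them by constants from a fixed list of polynomial bit size. Hence bit sizes remain polynomial.
\end{proof}

We now compute a simple $j$-plan with vector $x^{K,j}$ for every cluster $K=K_i$ and every $0\le j\le k$, in order of increasing $i$. By the standard knapsack recursion, choose budgets $j_{K'}$ for the children $K'$ of $K$, with sum at most $j$, maximizing
\[
\sum_{K'}\Phi_{1/\tau_i}\big(x^{K',j_{K'}}\big).
\]
Take the union of these plans, and give the unused budget to a new empty piece. Different children are not close, so this is a $j$-plan for $K$. Apply Lemma~\ref{lem:complete} to it. Each stored plan results from at most $m$ applications of that lemma, so the computation is polynomial.

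\begin{lemma}\label{lem:ratio}
For every cluster $K=K_i$ and every $\theta\in[0,1/\tau_i]$ we have $\Phi_\theta(x^{K,k_K})\ge\Phi_\theta(\Delta\one_K)$.
\end{lemma}
\begin{proof}
We use induction on $i$. Let $x=x^{K,k_K}$ and $\theta_0=1/\tau_i$. The numbers $k_{K'}$ of the children sum to at most $k_K$, so they are one of the choices considered by the algorithm. The induction hypothesis applies to each child with $\theta=\theta_0$, and $u_i$ has coefficient zero in $\Phi_{\theta_0}$. Together with Lemma~\ref{lem:complete} this gives $\Phi_{\theta_0}(x)\ge\Phi_{\theta_0}(\Delta\one_K)$.

If $\cost(x)=k_K$, then $\cost(x)\ge\cost(\Delta\one_K)$ by Lemma~\ref{lem:bound}. The claim follows from $\Phi_\theta=\Phi_{\theta_0}+(\theta_0-\theta)\cost$. Otherwise $U=K$, so $x=\ell\one_K\ge\Delta\one_K$, and all coefficients of $\Phi_\theta$ on $K$ are nonnegative.
\end{proof}

\section{Rounding}\label{sec:rounding}

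This section proves the following lemma.

\begin{lemma}\label{lem:round}
Given a simple $j$-plan with vector $x$, one can find in polynomial time at most $j$ facilities and a fractional assignment to them of size $\sum_ux_u$ that respects $L$. It uses distances at most $15$ for hard capacities and at most $13$ for soft capacities.
\end{lemma}

\subsection{Transfers in trees}

In a rooted tree, the \emph{star} of a node consists of the node and its children. The next lemma and its algorithm are due to An, Bhaskara and Svensson~\cite{ABS}. They state that load moves at most two edges. We need that it stays within a star, so we include the proof.

\begin{lemma}\label{lem:tree}
Let each node $w$ of a rooted tree have a capacity $\kappa_w>0$, a mass $\mu_w\in[0,1]$ and a load of at most $\kappa_w\mu_w$. Suppose that every internal node other than the root has mass $1$, and that the total mass is at most an integer $j$. Then in polynomial time one can open at most $j$ nodes and distribute all load among them, so that each open node $w$ receives at most $\kappa_w$ and load moves only between nodes of a common star.
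\end{lemma}
\begin{proof}
By adding dummy load, assume every load equals $\kappa_w\mu_w$. If the tree is a single star, open the $j$ nodes of largest capacity, or all nodes if there are fewer.

Otherwise take an internal non-root node $w$ whose children $w_1,w_2,\dots$ are all leaves, listed by nonincreasing capacity. Write their total mass as $q+e$ with $q\in\pint$ and $0\le e<1$. If $e=0$, open $w,w_1,\dots,w_q$ to serve the star of $w$. Then delete the star and recurse with budget $j-q-1$.

If $e>0$, let $\kappa^+\ge\kappa^-$ be the two numbers $\kappa_w,\kappa_{w_{q+1}}$, and let $A=\kappa_{w_1}+\dots+\kappa_{w_q}+\kappa^+$. The load of the star is at most
\[
\kappa_{w_1}+\dots+\kappa_{w_q}+e\kappa_{w_{q+1}}+\kappa_w\le A+e\kappa^-.
\]
Replace the star by a leaf $w$ of capacity $\kappa^-$ and mass $e$, carrying an amount $e\kappa^-$ of the load of $w$ itself. Recurse with budget $j-q-1$.

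If the recursion leaves $w$ closed, open $w_1,\dots,w_q$ and the larger of $w,w_{q+1}$. If it opens $w$, keep at $w$ the load it received, at most $\kappa^-$, and also open $w_1,\dots,w_{q+1}$. In both cases we open $q+1$ further nodes. The star has free capacity at least $A$, which suffices for its remaining load.
\end{proof}

\subsection{Creating units of mass}

Fix a plan and an assignment $\psi$ along edges of $G$ with loads $x$. Call $u\in U$ \emph{full} if $x_u=c_u$. For soft capacities no facility is full. For $u\in U$, let $Q(u)$ be the set of full facilities other than $u$ that can be reached from $u$ by a sequence of adjacent full facilities.

The next lemma converts the unit of money earned by $u$ into a unit of mass.

\begin{lemma}\label{lem:exchange}
Let $u\in U$ satisfy $\tau_ux_u<1$. In polynomial time one can reassign clients of $N(Q(u)+u)$ along edges of $G$, keeping the total amount of each client, so that the following holds. The load of $u$ increases, to at most $L(u)$. The load of each other $w\in U$ decreases by some $\delta_w\ge0$, loads outside $U$ do not change, and
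\[
\tau_ux_u+\sum_{w}\tau_w\delta_w=1.
\]
\end{lemma}
\begin{proof}
Let $u=u_i$ and $U_h=U\cap S_h$. For $h<i$ put
\[
\gamma_h=f(c\one_{U_h}+L\one_{\{u\}})-f(c\one_{U_h}).
\]
By Fact~\ref{fct:flow}(i), $\gamma_h$ is nonincreasing in $h$ and $\gamma_h\ge\rho(u,S_h)$. Also $\gamma_0\le L(u)$. By~\eqref{eq:cut}, the gain from giving a new facility capacity $s$ is the minimum of $s$ and its gain with infinite capacity. Since $x_u<1/\tau_u\le\min\{c_u,L(u)\}$, it follows that $\gamma_{i-1}=x_u$.

Give $u$ capacity $L(u)$, move it to the front of the order, and take the greedy vector $x'$ of $U_i$. Then $x'_u=\gamma_0$, and the load of each $u_h\in U_{i-1}$ is smaller than in $x$ by $\gamma_{h-1}-\gamma_h$. This difference is zero if $u_h\notin U$. By~\eqref{eq:earn},
\begin{equation}\label{eq:unit}
\tau_ix_u+\sum_{h=1}^{i-1}\tau_h(\gamma_{h-1}-\gamma_h)=\sum_{h=0}^{i-1}(\tau_{h+1}-\tau_h)\gamma_h\ge1 .
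\end{equation}

Decompose the difference between an assignment with loads $x'$ and the restriction of $\psi$ to $U_i$ into alternating paths and cycles. Keep only the paths starting at $u$. None of them ends at a client, because $U_i$ is saturated and $x_u<c_u$. They carry $\gamma_0-x_u$ in total, so they account for all the decreases in load. Along each path, every facility takes part of a client from the next facility.

Cut each path at the first facility $w'$ after $u$ that is not full, if there is one. If the path used to end at $w$, then $\tau_{w'}\ge\tau_w$. Otherwise a small shift along the discarded part would make $x$ cheaper on $U$, contrary to Fact~\ref{fct:poly}. So cutting does not decrease the sum over paths of the amount times the weight of the last facility.

By~\eqref{eq:unit} we can scale the amounts down so that this sum equals $1-\tau_ux_u$. Now shift along the paths. Their inner facilities are full, hence lie in $Q(u)$, so only clients of $N(Q(u)+u)$ move.
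\end{proof}

\subsection{Final rounding}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We build a forest to which Lemma~\ref{lem:tree} applies.

\emph{Step 1: groups and trees.} In each nonempty piece $P$ we grow a set $B$ of \emph{hubs}. A round selects an \emph{entry} $u\in P$ and adds the \emph{group} $Q(u)+u$ to $B$. If $P$ pays for a facility, the first entry is chosen close to that facility. Otherwise it is arbitrary.

As long as some facility of $P$ is at distance more than $2$ from $B$, there is such a facility close to one that is within distance $2$ of $B$, because $P$ is connected. Take it as the next entry. It is within distance $6$ of a hub, which becomes its parent. Inside each group take a spanning tree of the adjacency relation, rooted at the entry. Finally, attach every facility of $P\sm B$ as a leaf to an adjacent hub.

For each facility $w\notin U$ that is paid for, make $w$ the parent of the first entries of all nonempty pieces paying for it. Since the plan is simple, this gives a forest in which each facility occurs at most once. The cost of $x$ on a tree is at most the total budget of the pieces that lie in it or pay for its root. No piece is counted for two trees.

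Different groups have no common client. This is clear for different pieces. Within a piece, a group contains every full facility adjacent to one of its members. So if a member of a later group were in or adjacent to an earlier group, then following the full facilities back would show that the later entry is adjacent to the earlier group. This contradicts the choice of that entry.

\emph{Step 2: units at the entries.} Apply Lemma~\ref{lem:exchange} to every entry $u$ with $\tau_ux_u<1$. These changes involve disjoint sets of clients, so they can be made simultaneously, and none affects another group. Give such an entry mass $1$, and capacity $\kappa_u$ equal to its new load.

Give every other facility $w$ of the forest capacity $\kappa_w=1/\tau_w$, and mass $\tau_w$ times its current load. All capacities are at most $L$, and the mass of each tree equals the cost of $x$ on it. For soft capacities a mass may exceed $1$. In that case keep mass $1$ at the node, and move the rest, with its load, to copies of the facility of mass at most $1$ attached to it as leaves.

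All entries now have mass $1$. For soft capacities there are no other hubs, and we skip Step 3.

\emph{Step 3: repairing the groups.} Consider a group $Q+u$ in which Step 2 lowered the loads of the full facilities $w\in Q$ by $\delta_w$, not all zero. They lost mass $\omega=\sum_{w\in Q}\delta_w/c_w\le1$ in total. We move the whole loss to a facility $z\in Q$ with the smallest $c_z$.

The load of $z$ exceeds $(1-\omega)c_z$ by $t=\omega c_z-\delta_z$, and
\[
0\le t\le\sum_{w\in Q\sm\{z\}}\delta_w,\qquad t\le c_z-\delta_z.
\]
Call two members of $Q$ \emph{linked} if one is the parent of the other or both are children of $u$. The links connect $Q$. Take a spanning tree of links rooted at $z$. Send $t$ units of load from $z$ along it, filling the vacancies $\delta_w$ in breadth-first order.

A facility $w\ne z$ that forwards anything has filled its own vacancy. It therefore forwards at most $t-\delta_w\le c_w-\delta_w$, which was its load before this step. So every facility can forward only clients that it held before, and no client crosses more than one link.

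Now $z$ has load $(1-\omega)c_z$, and every other $w\in Q$ has load at most $c_w$. Give $z$ mass $1-\omega$ and the other members of $Q$ mass $1$. The total mass is unchanged. Each client held by $w\in Q$ is a neighbor of $w$ or of a facility linked to $w$. It is thus within distance $5$ both of $w$ and of the parent of $w$.

\emph{Step 4: rounding.} At this point every node $w$ has the following property.
\begin{equation}\label{eq:star}
\begin{minipage}{0.85\textwidth}
The facilities in the star of $w$ are within distance $6$ of $w$, and the clients they hold are within distance $7$ of $w$.
\end{minipage}
\end{equation}
The only internal non-root nodes that may have mass below $1$ are the facilities $z$ of Step 3. Reattach the children of each such $z$ to its parent $q$. The node $q$ is adjacent to $z$ and belongs to the same group, and a group contains at most one such $z$. So each new star is an old star, or the union of two old stars whose centers are at distance $2$.

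Apply Lemma~\ref{lem:tree} to each tree with the budget of its pieces. At most $j$ nodes are opened, and for hard capacities they are distinct facilities. By~\eqref{eq:star}, a client is served within distance $7+2+6=15$. For soft capacities no stars were merged, and the bound is $7+6=13$.
\end{proof}

\section{Wrap-up}\label{sec:wrap}

\begin{theorem}\label{thm:general}
\fullsup\ has a $15$-approximation for hard capacities and a $13$-approximation for soft capacities.
\end{theorem}
\begin{proof}
By Section~\ref{sec:graphic} we may assume that $G$ has a distance-$1$ solution. Compute the weights and the plans. By dynamic programming, choose budgets $j_K$ for the components $K$ of $S_m$, with sum at most $k$, that maximize the total size of the vectors $x^{K,j_K}$.

The choice $j_K=k_K$ is allowed. So Lemma~\ref{lem:ratio} with $\theta=0$ and Lemma~\ref{lem:bound} show that the total size is at least $\Delta(S_m)=p$. Round each chosen plan by Lemma~\ref{lem:round}. Plans of different components use disjoint sets of facilities and clients. Their union is a fractional assignment of size at least $p$ to at most $k$ facilities, and flow integrality turns it into a solution.
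\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:general}, \ref{thm:softuni} and~\ref{thm:harduni}. We do not know whether these ratios can be lowered to the hardness bound $3$.

\appendix
\section{Uniform capacities}\label{app:uniform}

Here all facilities have the same capacity $L$.

\subsection{Uniform soft capacities}

\begin{theorem}\label{thm:softuni}
\fullsup\ with uniform soft capacities has a $7$-approximation.
\end{theorem}
\begin{proof}
Follow Theorem~\ref{thm:general}, but replace Lemma~\ref{lem:tree} by the rounding used in~\cite{CK} for this case. For a non-root node $w$, let $e_w$ be the fractional part of the total mass in its subtree. Then $e_w\le\mu_w$, as $w$ is a leaf or has mass $1$.

Move an amount $e_w$ of the original mass of $w$, with the proportional part of its load, to its parent. Every non-root node now has integer mass. Open that many facilities at it, and round the mass up at the root. This respects the integer budget of the tree. A unit of mass carries load at most $L$, and by~\eqref{eq:star} every client is served within distance $7$.
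\end{proof}

\subsection{Uniform hard capacities}

For hard capacities we use a separate rounding lemma. The closed neighborhood of $v$ is denoted by $N_H[v]$.

\begin{lemma}\label{lem:four}
Let $H=(V,E)$ be a connected graph. Let $y\in[0,1]^V$ satisfy $y(V)=j\in\pint$ and $y(N_H[v])\ge1$ for every $v$. In polynomial time one can open $j$ distinct vertices and distribute the mass $y$ among them, so that each receives exactly $1$ and no mass moves more than $4$ edges.
\end{lemma}
\begin{proof}
Order the vertices so that each one, except the first (the \emph{root}), has an earlier neighbor. The \emph{parent} of a non-root vertex is its earliest neighbor. Consequently,
\begin{equation}\label{eq:parent}
\text{the parent of any non-root vertex of $N_H[v]$ is $v$ or precedes $v$.}
\end{equation}
We process the vertices in reverse order. Mass is always referred to by its original location. Each portion of it is \emph{free}, \emph{lent} to an open vertex within distance $1$, or \emph{final} at an open vertex within distance $4$. Every open vertex holds exactly one unit. Initially all mass is free and all vertices are closed.

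Call a processed vertex \emph{pending} if it is the root or its parent is unprocessed. We maintain the following invariants.
\begin{enumerate}[(a)]
\item Unprocessed vertices are closed. No mass at the root, or at a vertex with an unprocessed parent, is final.
\item If $w$ is pending, then the free mass at its children is less than $1$, and there is no free mass at its deeper descendants.
\item If a pending $w$ is open, then there is no free mass at its children, and it has a closed child $s(w)$. If it is closed and there is free mass at its children, then it has a closed child or grandchild $s(w)$.
\end{enumerate}

Suppose we process a vertex $v$ with $n$ children, all of which are pending. Call free mass at its children \emph{near}, and free mass at its grandchildren \emph{far}. Let $M$ be the current total of near and far mass. For a child $w$, let $M_w$ be the current free mass at $w$ and at the children of $w$.

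The \emph{host} of a child $w$ is $w$ if it is closed, and $s(w)$ otherwise. The $n$ hosts are closed and distinct. They are within distance $2$ of $v$, hence within distance $4$ of all near and far mass.

\emph{Phase 1.} While $M\ge n$ and some child $w$ has $M_w>1$, do the following. By (c), $w$ is closed and $s(w)$ exists; it is not a host. Open $s(w)$ and give it one unit of $M_w$ as final mass, including all the far mass below $w$. This mass is within distance $3$ of $s(w)$.

When the loop ends, $M\le n$. Open $\floor M$ hosts and fill them with final mass, using far mass first. If not all hosts are opened and some child is closed, leave a closed child unopened.

The remaining near and far mass is some $e<1$. If $e>0$, a host remains closed. If far mass remains, then by (c) some child was closed, so a closed child remains.

Moreover, if far mass remains, then no near mass was made final. This is clear if the loop did not run. If it ran, it ended with $M\ge n-1$ and with far mass below at most $n-1$ children. By (b), all that far mass fit into the $\floor M$ hosts.

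\emph{Phase 2.} While there is far mass and some mass in $N_H[v]$ is lent, let its holder release a portion of it and take the same amount of far mass as final. The holder is within distance $2$ of $v$, so the far mass moves at most $4$ edges. The total of near and far mass stays at most $e$.

If the far mass runs out, leave $v$ closed. If $e>0$, let $s(v)$ be a host that remains closed.

Otherwise all mass in $N_H[v]$ is free. Indeed, none is lent; none was final before this step, by (a) and~\eqref{eq:parent}; and none was made final in Phase 1. Open $v$ and give it the far mass as final. Lend it all near mass, and then further mass from $N_H[v]$, until it holds one unit. This is possible because $y(N_H[v])\ge1$. Let $s(v)$ be the child that remains closed.

In both cases (b) and (c) hold for $v$. Mass was made final only at children and grandchildren of $v$, and only $v$ and its descendants were opened. Mass was released only in $N_H[v]$, which by~\eqref{eq:parent} contains no child of an earlier processed vertex. So the invariants also hold elsewhere.

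After the root is processed, the free mass lies at the root and its children and totals less than $2$. The total is an integer, so it is $0$ or $1$. If it is $1$, give it to the root if the root is closed, and to the closed child from (c) otherwise. Exactly $j$ vertices are now open. Each exchange in Phase 2 can be made to exhaust a lent portion or the far mass at one vertex, so the algorithm is polynomial.
\end{proof}

\begin{theorem}\label{thm:harduni}
\fullsup\ with uniform hard capacities has a $9$-approximation.
\end{theorem}
\begin{proof}
Assume that $k\ge1$ and that $G$ has a distance-$1$ solution. List the facilities as $w_1,w_2,\dots$ by nonincreasing degree. Choose a distance-$1$ solution $F$ whose last facility $w_i$ is as early as possible.

Every $w_h$ with $h\le i$ belongs to $F$ or is adjacent to a member of $F$. This follows from the exchange argument of~\cite{CK}. If it failed, all clients of $N(w_h)$ would be unserved. As $w_i$ serves at most $\min\{L,\deg w_i\}\le\min\{L,\deg w_h\}$ clients, we could replace $w_i$ by $w_h$, contrary to the choice of $F$.

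Try all values of $i$, and let $H$ be the adjacency graph on $w_1,\dots,w_i$. For each connected component $K$ of $H$ and each integer $j\le k$, solve the following linear program. Maximize the size of a fractional assignment to $K$ along edges of $G$, subject to
\[
y\in[0,1]^K,\qquad y(K)=j,\qquad \text{load of }u\le Ly_u\ \text{ and }\ y(N_H[u])\ge1\quad\text{for all }u\in K.
\]
By dynamic programming, choose values $j$ summing to $k$ that maximize the total size. For the right $i$, the solution $F$ shows that this size is at least $p$.

Apply Lemma~\ref{lem:four} to each component and move load together with mass. Every open facility receives load at most $L$. Four edges of $H$ span distance at most $8$ in $G$, so clients are served within distance $9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
For a threshold $R$, let $H$ join the pairs of points at distance at most $R$. For each connected component, find the smallest integer $j$ for which the standard LP is feasible. This LP asks for $y\in[0,1]^V$ with $y(V)=j$ and $x\ge0$ such that
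\[
x_{uv}\le y_u,\qquad \sum_vx_{uv}\le Ly_u,\qquad \sum_{u\in N_H[v]}x_{uv}=1,
\]
where $V$ is the component and $x_{uv}=0$ unless $u\in N_H[v]$. For $R=OPT$ these integers sum to at most $k$.

The constraints imply $y(N_H[v])\ge1$. Apply Lemma~\ref{lem:four} and move load together with mass. All points are then fractionally assigned within $5$ edges of $H$, with load at most $L$ per open vertex. Flow integrality gives a solution of value at most $5R$.
\end{proof}

Cygan, Hajiaghayi and Khuller~\cite{CHK} proved that the integrality gap of this LP on connected graphs with uniform hard capacities is at least $5$ and at most $6$. The proof above shows that it equals $5$.

\begin{thebibliography}{99}
\bibitem{ABS} H.-C. An, A. Bhaskara, O. Svensson. Centrality of trees for capacitated $k$-center. arXiv:1304.2983, 2013. Journal version with C. Chekuri, S. Gupta and V. Madan, \emph{Math. Program.} 154, 2015.
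\bibitem{BE} R. Bar-Yehuda, S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Ann. Discrete Math.} 25, 1985.
\bibitem{CKMN} M. Charikar, S. Khuller, D. M. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. \emph{SODA}, 2001.
\bibitem{CHK} M. Cygan, M. Hajiaghayi, S. Khuller. LP rounding for $k$-centers with non-uniform hard capacities. \emph{FOCS}, 2012. arXiv:1208.3054.
\bibitem{CK} M. Cygan, T. Kociumaka. Constant factor approximation for capacitated $k$-center with outliers. \emph{STACS}, 2014. arXiv:1401.2874.
\bibitem{Dabas} R. Dabas. A constant-factor approximation for capacitated facility location with outliers. arXiv:2611.04094, 2026.
\bibitem{DHHL} H. Ding, L. Hu, L. Huang, J. Li. Capacitated center problems with two-sided bounds and outliers. arXiv:1702.07435, 2017.
\bibitem{Edmonds} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
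\bibitem{FW} Z. Friggstad, P. Wu. Multiple swap local search approximations for uniform-cost capacitated facility location with extensions to outliers. arXiv:2610.41187, 2026.
\bibitem{Gonzalez} T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.} 38, 1985.
\bibitem{GJ} D. Goyal, R. Jaiswal. Tight FPT approximation for constrained $k$-center and $k$-supplier. arXiv:2110.14242, 2021.
\bibitem{HS} D. S. Hochbaum, D. B. Shmoys. A best possible heuristic for the $k$-center problem. \emph{Math. Oper. Res.} 10, 1985.
\bibitem{HN} W.-L. Hsu, G. L. Nemhauser. Easy and hard bottleneck location problems. \emph{Discrete Appl. Math.} 1, 1979.
\bibitem{JV} K. Jain, V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM} 48, 2001.
\bibitem{KS} S. Khuller, Y. J. Sussmann. The capacitated $k$-center problem. \emph{SIAM J. Discrete Math.} 13, 2000.
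\bibitem{Wolsey} L. A. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. \emph{Combinatorica} 2, 1982.
\end{thebibliography}

\end{document}
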